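\documentclass[11pt,reqno]{amsart}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsfonts}

\def\pv#1{\ensuremath{{\bf#1}}}
\def\Radf#1#2{\mathrm{Rad}_{#1}(#2)}
\def\inv{^{-1}}
\def\p{\varphi}
\def\ov#1{\ensuremath{\overline {#1}}}
\def\J{\mathrel{{\mathcal J}}}
\def\R{\mathrel{{\mathcal R}}}
\def\L{\mathrel{{\mathcal L}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[The Rhodes Radical via Minimal Left Ideals]
{The Rhodes Radical of a Finite Semigroup via Minimal Left Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite semigroups, irreducible representations, radicals}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Almeida, Margolis,
Steinberg and Volkov that determines, over an arbitrary field, which
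elements of a finite semigroup have the same image in every
irreducible representation. The proof rests on the choice of a minimal
left ideal and of a vector fixed by a $p$-group. It requires no
structure theory, either of semigroups or of algebras. The
characterization of the morphisms that induce algebra maps with
nilpotent kernel, and the explicit formula for the Rhodes radical, are
recovered as well.
\end{abstract}

\maketitle

{\small
\tableofcontents

}

\section{Introduction}

It is classical that the irreducible representations of a finite group
separate its elements in characteristic zero, and that in
characteristic $p$ they separate them up to the largest normal
$p$-subgroup. The corresponding question for finite semigroups was
answered over the complex numbers by Rhodes~\cite{Rhodes} in 1969,
building on the work of Clifford, Munn and Ponizovsky
(see~\cite[Chapter~5]{CP}). The congruence that identifies two elements
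when no irreducible representation separates them is now known as the
Rhodes radical.

Almeida, Margolis, Steinberg and Volkov~\cite{AMSV} determined this
congruence over every field $K$. Their main theorem says that it is
the largest $\pv{LG}_K$-congruence. Equivalently, a morphism of finite
semigroups is an $\pv{LG}_K$-morphism exactly when its linear extension
to the semigroup algebras has nilpotent kernel. They also gave an
explicit formula for the radical. These are Theorems~3.6, 3.5 and~3.16
of~\cite{AMSV}, in the numbering of the arXiv version. The results have
since been applied to multiplicities of irreducible
constituents~\cite{Mobius}, to quivers~\cite{Quivers} and to faithful
representations~\cite{Faithful}. A textbook account, which concentrates
on characteristic zero, is~\cite[Chapter~11]{Book}.

Two proofs appear in~\cite{AMSV}. The shorter one depends on
Wedderburn's theorem~\cite{Wedderburn} that a finite dimensional
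algebra spanned by nilpotent elements is nilpotent. To produce such
elements it uses a pumping lemma, the description of local groups as
nilpotent extensions of simple semigroups, and Green's relations in a
simple semigroup. The other proof combines the structure of irreducible
matrix algebras, the semilocal theory of Krohn, Rhodes and
Tilson~\cite{Arbib}, the Clifford--Munn--Ponizovsky theorem and
Clifford's theorem on normal subgroups.

The purpose of this paper is to prove the theorem without any of these
tools. Given a simple module, we choose a left ideal that is minimal
among those not annihilating it. This yields an idempotent $e$ such
that each element of $eSe$ is either invertible or acts as zero. We then
check that one non-zero vector, fixed by the elements of $eSe$ congruent
to $e$, has the same image under any two congruent elements. The
vectors with this property form a submodule, so every vector has it.
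Finiteness enters through two facts: a surjective self-map of a finite
set has a power equal to the identity, and the orbits of a $p$-group
have $p$-power size. The characteristic plays no role in this argument
beyond supplying the fixed vector.

Several of the ideas have antecedents. Lemma~\ref{idempotent} is a
one-sided form of the theorem of Munn~\cite{Munn} and Ponizovsky that a
simple module has an apex. The closest treatment we know is that of
Ganyushkin, Mazorchuk and Steinberg~\cite{GMS}, who, following
J.~A.~Green~\cite[Section~6.2]{Green}, study a module $V$ through $Ve$
and through the submodule annihilated by $Se$. Comparing two elements by
multiplying them on both sides into a maximal subgroup is the method of
Rhodes~\cite{Rhodes}; see~\cite{Short} for a recent use of it. What we
add is the observation that a left ideal and a single vector suffice.
In particular, we need neither the $\mathcal J$-classes and stability
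used in~\cite{GMS} nor the simplicity of $Ve$ as a module over a
maximal subgroup.

The paper is arranged as follows. Section~2 fixes terminology. After
some background, Subsection~\ref{main} gives the complete proof of the
main theorem, whose substance is Lemma~\ref{idempotent} and
Proposition~\ref{key}. Subsection~\ref{explicit} deduces the explicit
formula. Green's relations appear only at the very end, where the
formula is rewritten in the coordinates of~\cite{AMSV}.

\section{Preliminaries}

Throughout, $S$ is a finite semigroup and $K$ is a field. Maps and
actions are written on the right. We write $S^1$ for $S$ with an
identity adjoined and $E(S)$ for the set of idempotents of $S$. A
\emph{left ideal} is a non-empty subset $L$ with $SL\subseteq L$. For
$e\in E(S)$, the set $eSe$ is a monoid with identity $e$, and $H_e$
denotes its group of units.

Let $\pv G_K$ be the class of trivial groups if $K$ has
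characteristic $0$, and the class of finite $p$-groups if $K$ has
characteristic $p>0$. A finite semigroup $U$ belongs to $\pv{LG}_K$ if
$eUe\in\pv G_K$ for every $e\in E(U)$. A congruence $\equiv$ on $S$ is
an \emph{$\pv{LG}_K$-congruence} if those of its classes that are
subsemigroups belong to $\pv{LG}_K$. A morphism $\p:S\to T$ is an
\emph{$\pv{LG}_K$-morphism} if its associated congruence, defined by
$s\p=t\p$, is an $\pv{LG}_K$-congruence.

It is convenient to restate the definition. Given a congruence
$\equiv$ and $e\in E(S)$, put
\[
N_e=\{u\in eSe\mid u\equiv e\}.
\]
The class $U$ of $e$ is a subsemigroup, and $eUe=N_e$. Hence
\begin{equation}\label{definition}
{\equiv}\ \text{is an $\pv{LG}_K$-congruence}\iff
N_e\in\pv G_K\ \text{for all}\ e\in E(S).
\end{equation}

By a \emph{module} we mean a finite dimensional $K$-vector space $V$ on
which $S$ acts by linear maps. A \emph{submodule} is an $S$-invariant
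subspace. A non-zero module is \emph{simple}, and the corresponding
representation is \emph{irreducible}, if its only submodules are $0$
and itself. A subset $X$ of $S$ \emph{annihilates} $V$ if $vx=0$ for
all $v\in V$ and $x\in X$. We allow $S$ to annihilate a simple module.
This is harmless, since such a module separates no elements.

\section{The Rhodes Radical}

\subsection{Background and Motivation}

Let $KS$ be the semigroup algebra and let $\mathrm{Rad}(KS)$ be its
largest nilpotent ideal. The \emph{Rhodes radical} $\Radf K S$ is the
congruence on $S$ consisting of the pairs $(s,t)$ with
$s-t\in\mathrm{Rad}(KS)$.

For a congruence $\equiv$ on $S$, the subspace
\[
I_{\equiv}=\mathrm{Span}\{s-t\mid s\equiv t\}
\]
is an ideal of $KS$. If $\equiv$ is associated to a morphism
$\p:S\to T$, then $I_{\equiv}$ is the kernel of the linear extension
$\ov\p:KS\to KT$. Indeed, $I_{\equiv}\subseteq\ker\ov\p$, and a set of
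class representatives spans $KS$ modulo $I_{\equiv}$ and is mapped to a
linearly independent family in $KT$.

Our model is the usual proof that a normal $p$-subgroup $N$ of a finite
group acts trivially on every simple module in characteristic $p$. The
vectors fixed by $N$ form a submodule, so it is enough to exhibit a
non-zero one. For a semigroup, the vectors annihilated by $I_{\equiv}$
form a submodule in the same way. The task is to find a non-zero one,
and we shall obtain it as a fixed vector of a suitable group $N_e$.

\subsection{Rhodes Radical via Minimal Left Ideals}\label{main}

We begin with a standard fact (cf.~\cite[Section~8.3]{Serre}), together
with its usual proof.

\begin{Lemma}\label{fixed}
A group $N\in\pv G_K$ acting linearly on a non-zero $K$-vector space
fixes a non-zero vector.
\end{Lemma}

\begin{proof}
In characteristic $0$ the group is trivial. In characteristic $p$, the
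orbit of a non-zero vector generates a finite $N$-invariant additive
group whose order is divisible by $p$. Every orbit with more than one
element has size divisible by $p$, so the number of fixed vectors in
this group is divisible by $p$. Thus $0$ is not the only one.
\end{proof}

The next lemma selects the idempotent.

\begin{Lemma}\label{idempotent}
Let $V$ be a simple module that is not annihilated by $S$. Then there
is $e\in E(S)$ such that:
\begin{enumerate}
\item if $v\in V$ and $vy=0$ for all $y\in Se$, then $v=0$;
\item every element of $eSe$ annihilates $V$ or belongs to $H_e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $L$ be minimal among the left ideals that do not annihilate $V$.
The vectors annihilated by $L$ form a proper submodule, and so
\begin{equation}\label{separates}
vL=0\implies v=0.
\end{equation}
Suppose that $a\in L$ and that $La$ does not annihilate $V$. As $La$ is
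a left ideal contained in $L$, we have $La=L$. Right multiplication by
$a$ therefore permutes the finite set $L$, whence
\begin{equation}\label{power}
\text{some positive power of $a$ is a right identity for $L$.}
\end{equation}

Such an element $a$ exists: choose $v\in V$ and $x\in L$ with
$vx\neq0$, and apply \eqref{separates} to $vx$. So $L$ contains a right
identity $e$. Then $e^2=e$ and $L=Le\subseteq Se\subseteq L$, so that
\eqref{separates} is (1).

If $a\in eSe$ does not annihilate $V$, then neither does $La$, since it
contains $ea=a$. By \eqref{power}, $a^n=ea^n=e$ for some $n\geq1$. This
proves (2).
\end{proof}

We can now prove the difficult half of the theorem.

\begin{Prop}\label{key}
Let $\equiv$ be an $\pv{LG}_K$-congruence on $S$ and let $V$ be a simple
module. Then $vs=vt$ whenever $v\in V$ and $s\equiv t$.
\end{Prop}

\begin{proof}
We may assume that $S$ does not annihilate $V$. Take $e$ as in
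Lemma~\ref{idempotent}; by part (1), $Ve\neq0$. The group
$N_e\in\pv G_K$ acts on $Ve$, so by Lemma~\ref{fixed} it fixes a
non-zero vector $w=we$.

Let $s\equiv t$ and $y\in Se$. Then $a=esy$ and $b=ety$ are congruent
elements of $eSe$, and we claim that $wa=wb$. This is clear if both
annihilate $V$. Otherwise, by Lemma~\ref{idempotent}(2) and symmetry,
we may assume that $a\in H_e$. Then $ba\inv\equiv aa\inv=e$, so
$ba\inv\in N_e$ and
\[
wb=w(ba\inv)a=wa.
\]
Thus $(ws-wt)y=0$ for all $y\in Se$, and Lemma~\ref{idempotent}(1)
gives $ws=wt$.

Finally, the subspace
\[
\{v\in V\mid vs=vt\ \text{whenever}\ s\equiv t\}
\]
is a submodule, because $s\equiv t$ implies $xs\equiv xt$ for all
$x\in S$. It contains $w\neq 0$, and so it is $V$.
\end{proof}

The easy half is essentially~\cite[Lemma~3.1]{AMSV}, whose proof we
shorten slightly.

\begin{Lemma}\label{converse}
Let $S$ be a finite multiplicative subsemigroup of a $K$-algebra $A$.
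Let $\equiv$ be a congruence on $S$ such that $s-t$ is nilpotent in $A$
whenever $s\equiv t$. Then $\equiv$ is an $\pv{LG}_K$-congruence.
\end{Lemma}

\begin{proof}
Let $e\in E(S)$ and $u\in N_e$. In the algebra $eAe$, whose identity is
$e$, the element $u$ is a root of $(X-1)^m$ for some $m\geq1$. In
characteristic $p$, this polynomial divides $(X-1)^{p^m}=X^{p^m}-1$, so
$u^{p^m}=e$. Hence the finite monoid $N_e$ is a $p$-group. In
characteristic $0$, finiteness of $S$ makes $u$ a root of $X^k-X^j$ for
some $k>j\geq 1$. This polynomial has $1$ as a simple root, so its
greatest common divisor with $(X-1)^m$ is $X-1$. Thus $u=e$ and $N_e$
is trivial. Now apply \eqref{definition}.
\end{proof}

\begin{Thm}\label{equivalence}
Let $S$ be a finite semigroup, $K$ a field and $\equiv$ a congruence on
$S$. Then the following are equivalent:
\begin{enumerate}
\item $\equiv$ is an $\pv{LG}_K$-congruence;
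\item congruent elements have the same image in every irreducible
representation of $S$ over $K$;
\item the ideal $I_{\equiv}$ of $KS$ is nilpotent.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition~\ref{key} shows that (1) implies (2), and
Lemma~\ref{converse} shows that (3) implies (1). Assume (2), and take a
maximal chain of submodules
\[
0=V_0<V_1<\cdots<V_n=KS^1,
\]
where $S$ acts on $KS^1$ by right multiplication. Each $V_i/V_{i-1}$ is
simple, so $V_iI_{\equiv}\subseteq V_{i-1}$. Hence
$I_{\equiv}^n=1\cdot I_{\equiv}^n\subseteq V_0=0$.
\end{proof}

We have thus arrived at the main theorem of~\cite{AMSV}, in both of its
forms.

\begin{Thm}\label{radical}
Let $S$ be a finite semigroup and $K$ a field.
\begin{enumerate}
\item $\Radf K S$ is the largest $\pv{LG}_K$-congruence on $S$, and it
is the congruence associated to the direct sum of all irreducible
representations of $S$ over $K$.
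\item A morphism $\p:S\to T$ of finite semigroups is an
$\pv{LG}_K$-morphism if and only if $\ker\ov\p$ is a nilpotent ideal of
$KS$.
\end{enumerate}
\end{Thm}

\begin{proof}
A congruence $\equiv$ is contained in $\Radf K S$ if and only if
$I_{\equiv}\subseteq\mathrm{Rad}(KS)$, that is, if and only if
$I_{\equiv}$ is nilpotent. So $\Radf K S$ is the largest congruence
satisfying the third condition of Theorem~\ref{equivalence}, and hence
the largest satisfying either of the other two. This proves (1). For
(2), apply Theorem~\ref{equivalence} to the congruence $\equiv$
associated to $\p$, recalling that $I_{\equiv}=\ker\ov\p$.
\end{proof}

Taking $T$ trivial gives~\cite[Proposition~3.4]{AMSV}, which is an
intermediate step in the first proof of that paper.

\begin{Cor}
The augmentation ideal of $KS$ is nilpotent if and only if
$S\in\pv{LG}_K$.
\end{Cor}

\subsection{Rhodes Radical via Maximal Subgroups}\label{explicit}

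It remains to write down the largest $\pv{LG}_K$-congruence. This is a
question about semigroups alone, and the answer goes back to Krohn,
Rhodes and Tilson~\cite{Arbib}. We verify it directly.

For $e\in E(S)$, let $P_e$ be the largest normal subgroup of $H_e$ that
belongs to $\pv G_K$. Write $s\sim_e t$ if, for all $x\in eS$ and
$y\in Se$, the elements $xsy$ and $xty$ either both lie outside $H_e$
or both lie in the same coset of $P_e$ in $H_e$. This equivalence
relation is a congruence, because $eS$ is closed under right
multiplication and $Se$ under left multiplication.

\begin{Thm}\label{formula}
The Rhodes radical $\Radf K S$ is the intersection of the congruences
$\sim_e$ with $e\in E(S)$.
\end{Thm}

\begin{proof}
Let $\sim$ be the intersection. If $u\in eSe$ and $u\sim e$, then taking
$x=y=e$ shows that $u\in P_e$. So $\{u\in eSe\mid u\sim e\}$ is a
submonoid, and hence a subgroup, of the finite group $P_e$. By
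\eqref{definition}, $\sim$ is an $\pv{LG}_K$-congruence.

Let $\equiv$ be any $\pv{LG}_K$-congruence and let $e\in E(S)$. The
group $N_e$ is normal in $H_e$, since $u\equiv e$ implies
$h\inv uh\equiv e$ for $h\in H_e$. Thus $N_e\subseteq P_e$. Let
$s\equiv t$, $x\in eS$ and $y\in Se$, and put $a=xsy$ and $b=xty$. If
$a\in H_e$, then $ba\inv\in N_e$, and so $b\in P_ea$. By symmetry,
$s\sim_e t$. Hence $\sim$ is the largest $\pv{LG}_K$-congruence, and
Theorem~\ref{radical} completes the proof.
\end{proof}

To finish, we check that this is the formula
of~\cite[Theorem~3.16]{AMSV}, which is stated in terms of Green's
relations. Two elements are $\mathcal R$-, $\mathcal L$- or
$\mathcal J$-equivalent if they generate the same right, left or
two-sided ideal, respectively. The classes of $s$ are denoted $R_s$,
$L_s$ and $J_s$. We use three standard facts about finite semigroups
\cite[Appendix~A]{qtheory}:
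\begin{enumerate}
\item[(a)] $xy\J x$ implies $xy\R x$, and $xy\J y$ implies $xy\L y$;
\item[(b)] $J_e\cap eSe=H_e$ for each $e\in E(S)$;
\item[(c)] if $e,f\in E(S)$ and $e\J f$, then there are $c\in eSf$ and
$d\in fSe$ with $cd=e$ and $dc=f$, so that $u\mapsto cud$ is an
isomorphism $fSf\to eSe$.
\end{enumerate}

For each $\mathcal J$-class $J$ containing an idempotent, fix an
idempotent $e\in J$. For $x,y\in J$, let $r_x,l_y\in J$ be elements,
depending only on $R_x$ and $L_y$ respectively, such that
$u\mapsto r_xu$ is a bijection $R_x\to R_e$ and $u\mapsto ul_y$ is a
bijection $L_y\to L_e$. They are supplied by Green's Lemma~\cite{CP}.
Note that $r_xx\in eS$ and $yl_y\in Se$. If $xsy\in J$, then (a) gives
first $r_xxsy\in R_e$ and then $r_xxsy\in L_y$. Hence
$r_xxsyl_y\in L_e$, and by (b)
\begin{equation}\label{coordinates}
xsy\in J\implies r_xxsyl_y\in H_e.
\end{equation}
Write $s\equiv_J t$ if, for all $x,y\in J$, one has $xsy\in J$ exactly
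when $xty\in J$, and in that case
\[
r_xxsyl_yP_e=r_xxtyl_yP_e.
\]
This is the congruence that defines the generalized group mapping
quotient $\mathsf{GGM}(J,H_e,P_e)$ in~\cite{AMSV}.

\begin{Cor}
The Rhodes radical $\Radf K S$ is the intersection of the congruences
$\equiv_J$, where $J$ runs over the $\mathcal J$-classes of $S$ that
contain an idempotent.
\end{Cor}

\begin{proof}
By Theorem~\ref{formula}, it suffices to show that ${\sim_f}={\equiv_J}$
for every idempotent $f\in J$. Let $e$ be the idempotent fixed in $J$.
The isomorphism in (c) maps $H_f$ onto $H_e$ and $P_f$ onto $P_e$, and
it sends $xsy$ to $(cx)s(yd)$ for $x\in fS$, $y\in Sf$ and $s\in S$.
Thus ${\sim_e}\subseteq{\sim_f}$, and equality holds by symmetry. So we
need only compare $\sim_e$ with $\equiv_J$.

Suppose that $s\sim_e t$ and that $x,y,xsy\in J$. By
\eqref{coordinates} and the definition of $\sim_e$, the elements
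$r_xxsyl_y$ and $r_xxtyl_y$ lie in the same coset of $P_e$ in $H_e$. In
particular, the ideal generated by $xty$ contains $e$. It is also
contained in the ideal generated by $x$, so $xty\in J$. By symmetry in
$s$ and $t$, we obtain $s\equiv_J t$.

Conversely, suppose that $s\equiv_J t$ and that $x\in eS$, $y\in Se$
and $xsy\in H_e$. Then $x\in R_e$ and $y\in L_e$, so
$xty\in J\cap eSe=H_e$. By (b), the elements $g=r_xe\in R_e\cap Se$ and
$h=el_y\in L_e\cap eS$ also lie in $H_e$. The definition of $\equiv_J$
now gives
\[
g(xsy)hP_e=g(xty)hP_e,
\]
and cancelling in $H_e/P_e$ yields $xsyP_e=xtyP_e$. By symmetry in $s$
and $t$, we obtain $s\sim_e t$.
\end{proof}

\end{document}
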